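\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}
\def\cQ{\mathcal{Q}}
\def\J{\mathcal{J}}
\def\Q{\mathbb{Q}}
\def\oM{\overline{\mathcal{M}}}
\def\p{\partial}
\def\bp{\mathbf{p}}
\def\bt{\mathbf{t}}
\def\tW{\widetilde{W}}

\begin{document}

\title[Monotone Hurwitz numbers and Virasoro constraints]
{Monotone Hurwitz numbers, Virasoro constraints and the ELSV-type formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ELSV-type formula for monotone Hurwitz numbers
found by Alexandrov, Lewanski and Shadrin and by Do and Karev. The
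cut-and-join equation and the Virasoro constraints for $\psi$-classes describe
one rational function near two different points, and Liouville's theorem
connects the two descriptions. The proof does not use quasi-polynomiality,
topological recursion, or Eynard's formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Monotone Hurwitz numbers}
This paper is about the relation between monotone Hurwitz numbers and the
moduli spaces of curves. Fix $g\geq 0$ and a vector $\mu=(\mu_1,\dots,\mu_n)$,
$n\geq 1$, of positive integers with sum $N$. A sequence of transpositions
$(a_i\;b_i)\in\mathfrak{S}_N$, $a_i<b_i$, is called monotone if
$b_1\leq b_2\leq\cdots$. Count the monotone sequences of length $2g-2+n+N$
that generate a transitive subgroup and whose product is a given permutation
of cycle type $\mu$. This count, divided by $\mu_1\cdots\mu_n$, is the
monotone Hurwitz number $h^{\le}_{g,\mu}$, normalized as in~\cite{DDM} and
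in~\cite[Section 6.4]{ALS}.

Four known facts about these numbers are relevant here.
\begin{itemize}
\item[$\bullet$] They are determined by a cut-and-join equation~\cite{GGN1}.
\item[$\bullet$] For $2g-2+n>0$ they are quasi-polynomial: $h^{\le}_{g,\mu}$
is $\prod_i\binom{2\mu_i}{\mu_i}$ times a polynomial in $\mu$~\cite{GGN2}.
\item[$\bullet$] They are computed by the topological recursion on the curve
$xy^2+y+1=0$~\cite{DDM}.
\item[$\bullet$] For $2g-2+n>0$ they are given by the ELSV-type formula
\begin{equation}\label{eq:ELSV}
h^{\le}_{g,\mu}=\prod_{i=1}^n\binom{2\mu_i}{\mu_i}
\int_{\oM_{g,n}}e^{\sum_{l\geq 1}K_l\kappa_l}
\prod_{j=1}^n\sum_{d\geq 0}\frac{(2\mu_j+2d-1)!!}{(2\mu_j-1)!!}\,\psi_j^{d},
\end{equation}
where the numbers $K_l$ are defined by
\begin{equation}\label{eq:K}
\exp\Bigl(-\sum_{l\geq 1}K_lU^l\Bigr)=\sum_{a\geq 0}(2a+1)!!\,U^a .
\end{equation}
\end{itemize}

Formula~\eqref{eq:ELSV} answers a question of Goulden, Guay-Paquet and Novak.
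It is due to Alexandrov, Lewanski and Shadrin~\cite[Section 6.4]{ALS} and,
independently, to Do and Karev~\cite{DK}. Their proofs go through the whole
list: the first fact gives the second, these two give the third, and Eynard's
formula~\cite{Eyn,DOSS} converts the third into the fourth. We go from the
first fact directly to the last.

\subsection{Outline of the logic}
The argument has three steps.

\subsubsection*{Step 1: From factorizations to a loop equation}
Removing one transposition gives a quadratic equation for a generating series
$W(x)$ of the Hurwitz numbers. This equation has a unique solution.

\subsubsection*{Step 2: From intersection numbers to a rational function}
We form the corresponding series $\tW(x)$ from the right hand side
of~\eqref{eq:ELSV} and complete the square in the loop equation. The resulting
expression $Q$ is visibly rational in $x$, with poles at most at $0$ and
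$1/4$, and $1+xQ$ vanishes at infinity.

\subsubsection*{Step 3: From the Virasoro constraints to the loop equation}
The Virasoro constraints say that $Q$ has no pole at $1/4$. Hence $1+xQ$
contains only negative powers of $x$. This is the loop equation for $\tW$, so
$\tW=W$.

\subsubsection*{Discussion of Steps 1--3}
The saving comes from the direction of the argument. If one starts from the
Hurwitz numbers, one has to prove that their generating series are rational
functions on the spectral curve, and to find their poles. For intersection
numbers both properties follow from the dimension of $\oM_{g,n}$.

\subsection{Results in this paper}
We prove~\eqref{eq:ELSV} for all $g$ and $\mu$ with $2g-2+n>0$. Three
classical results are used without proof:
\begin{itemize}
\item[--] symmetric polynomials in the Jucys--Murphy elements are
central~\cite{Juc};
\item[--] the push-forward formula for products of $\psi$-classes~\cite{AC};
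\item[--] the Witten--Kontsevich theorem~\cite{Wit,Kon}, in its Virasoro
form~\cite{DVV}.
\end{itemize}
The earlier proofs need them too, the last two through Eynard's formula.
Everything else is proved below, including the cut-and-join equation.

Do and Karev~\cite{DK} point out that no proof of~\eqref{eq:ELSV} avoiding the
topological recursion and Eynard's results was known, and we are not aware of
a later one. The topological recursion has since been proved for larger
families of Hurwitz numbers~\cite{KPS,BDKS}. The closest work to ours is that
of Kazarian and Norbury~\cite{KN}. They write the Virasoro constraints for
$\kappa$-classes in the generating form used below and
rederive~\eqref{eq:ELSV} in their Corollary~5.10, but they take the
topological recursion for the Hurwitz numbers as an input.

The general ideas are not new. Reading one loop equation at several points of
a curve underlies the decomposition formulas for matrix models~\cite{AMM,Ora}.
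Our change of variables is of the same kind as the moments of~\cite{ACKM}. The
Hodge--GUE correspondence was also proved by matching two sets of Virasoro
constraints~\cite{DLYZ}. Our contribution is the direct argument of
Section~\ref{sec:ELSV}.

\subsection{Organization of the paper}
Section~\ref{sec:Virasoro} collects what we need about intersection numbers.
Section~\ref{sec:Loop} carries out Step~1, and Section~\ref{sec:ELSV} carries
out Steps~2 and~3.

\section{Intersection numbers and Virasoro constraints}\label{sec:Virasoro}

In this section we state the two geometric inputs. As usual,
$\kappa_a$ is the push-forward of $\psi_{n+1}^{a+1}$ from $\oM_{g,n+1}$ to
$\oM_{g,n}$, and $(-1)!!=1$. We write $[u^k]f$ for the coefficient of $u^k$
in $f$.

\subsection{The Witten--Kontsevich theorem}
Let
\[
\cF(\bt):=\sum_{2g-2+n>0}\frac{\hbar^{2g}}{n!}\sum_{d_1,\dots,d_n\geq 0}
t_{d_1}\cdots t_{d_n}\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
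\]
An integral in this sum vanishes unless $\sum_i(d_i-1)=3g-3$. Therefore
\begin{equation}\label{eq:finite}
\cF\in\Q[t_2,t_3,\dots][[\hbar,t_0,t_1]].
\end{equation}
In particular, in $\cF$ and in the identities below we may substitute
arbitrary power series for the $t_d$, provided that those substituted for
$t_0$ and $t_1$ have no constant term.

Put $\p_d:=\p/\p t_d$ and $\p_{-1}:=0$. The Witten--Kontsevich
theorem~\cite{Wit,Kon,DVV} states that for every $m\geq -1$
\begin{multline}\label{eq:Vir}
2\sum_{d\geq 0}\frac{(2d+2m+1)!!}{(2d-1)!!}(t_d-\delta_{d,1})\,\p_{d+m}\cF
+\delta_{m,-1}t_0^2+\delta_{m,0}\frac{\hbar^2}{4}\\
+\sum_{\substack{a,b\geq 0\\ a+b=m-1}}(2a+1)!!(2b+1)!!
\bigl(\p_a\cF\,\p_b\cF+\hbar^2\p_a\p_b\cF\bigr)=0 .
\end{multline}
As in~\cite{KN}, we collect these equations using a variable $z$. Let
\[
\Delta:=2\sum_{d\geq 0}\frac{(2d+1)!!}{z^{2d+3}}\,\p_d,\qquad
\cY:=2\sum_{d\geq 0}\frac{t_d-\delta_{d,1}}{(2d-1)!!}\,z^{2d-1}+\Delta\cF,
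\]
and
\[
\cQ:=\cY^2+\hbar^2\bigl(z^{-4}+\Delta^2\cF\bigr).
\]
The series $\cQ$ is even in $z$, and $[z^{-2m-4}]\cQ$ is four times the left
hand side of~\eqref{eq:Vir}. So the theorem says:
\begin{equation}\label{eq:regular}
\cQ\ \text{contains no negative powers of }z.
\end{equation}

\subsection{Kappa classes}
Let $2g-2+n>0$, and let $\pi\colon\oM_{g,n+r}\to\oM_{g,n}$ forget the last $r$
points. The push-forward formula~\cite[Section 1]{AC} reads
\begin{equation}\label{eq:push}
\pi_*\Bigl(\prod_{i=1}^n\psi_i^{d_i}\prod_{j=1}^r\psi_{n+j}^{a_j+1}\Bigr)
=\prod_{i=1}^n\psi_i^{d_i}\sum_{\sigma\in\mathfrak{S}_r}\
\prod_{\text{cycles }c\text{ of }\sigma}\kappa_{\sum_{j\in c}a_j}.
\end{equation}
It has the following standard consequence, see~\cite{MZ}.

\begin{lemma}\label{lem:kappa}
Let $t^*_0=t^*_1=0$ and $t^*_d=-(2d-1)!!$ for $d\geq 2$. If $2g-2+n>0$, then
\[
[\hbar^{2g}]\,(\p_{d_1}\cdots\p_{d_n}\cF)(\bt^*)
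=\int_{\oM_{g,n}}e^{\sum_{l\geq 1}K_l\kappa_l}\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
\end{lemma}

\begin{proof}
Put $f_a:=t^*_{a+1}=-(2a+1)!!$ for $a\geq 1$. The left hand side equals
\[
\sum_{r\geq 0}\frac{1}{r!}\sum_{a_1,\dots,a_r\geq 1}f_{a_1}\cdots f_{a_r}
\int_{\oM_{g,n+r}}\prod_{i=1}^n\psi_i^{d_i}\prod_{j=1}^r\psi_{n+j}^{a_j+1}.
\]
By~\eqref{eq:push} and the exponential formula for permutations, this is the
integral over $\oM_{g,n}$ of $\prod_i\psi_i^{d_i}$ times
\[
\exp\Bigl(\sum_{r\geq 1}\frac 1r\sum_{a_1,\dots,a_r\geq 1}
f_{a_1}\cdots f_{a_r}\,\kappa_{a_1+\dots+a_r}\Bigr).
\]
The coefficient of $\kappa_l$ in the exponent is
$-[U^l]\log(1-\sum_af_aU^a)$, which is $K_l$ by~\eqref{eq:K}.
\end{proof}

\section{Jucys--Murphy elements and the loop equation}\label{sec:Loop}

In this section we derive the cut-and-join equation and write it in terms of
one generating series.

\subsection{Generating functions}
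Let $\J_k:=(1\;k)+\dots+(k-1\;k)$, so that $\J_1=0$, and let
$\Omega_N:=\prod_{k=1}^N(1-\hbar\J_k)^{-1}$. The coefficient of $\hbar^b$ in
$\Omega_N$ is the sum of the products of all monotone sequences of length $b$.
It is central in $\Q[\mathfrak{S}_N]$ by~\cite{Juc}. For $\mu$ with $n$ parts
and sum $N$, let $w(\mu)$ be the coefficient in $\hbar^{-N-n}\Omega_N$ of any
permutation of cycle type $\mu$, and let $w(\emptyset)=1$. Define
\[
Z:=\sum_{n\geq 0}\frac{1}{n!}\sum_{\mu_1,\dots,\mu_n\geq 1}
w(\mu)\prod_{i=1}^n\frac{p_{\mu_i}}{\mu_i},\qquad
F:=\sum_{\substack{g\geq 0\\ n\geq 1}}\frac{\hbar^{2g}}{n!}
\sum_{\mu_1,\dots,\mu_n\geq 1}h^{\le}_{g,\mu}\prod_{i=1}^np_{\mu_i}.
\]
A monotone sequence is the same as a collection of transitive monotone
sequences, one on each orbit, because monotonicity prescribes how to
interleave them. Hence $Z=\exp(F/\hbar^2)$. Up to a rescaling of $\bp$, this
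relation is the definition of $h^{\le}_{g,\mu}$ used in~\cite{ALS}.

\subsection{The loop equation}
We set
\[
D_k:=k\frac{\p}{\p p_k},\qquad \nabla:=\sum_{k\geq 1}x^{k-1}D_k,\qquad
P:=\sum_{k\geq 0}p_kx^{-k},\quad\text{where } p_0:=-1 .
\]
Here $p_0$ is a constant, and the variables are $\bp=(p_1,p_2,\dots)$. We
write $[\,\cdot\,]_+$ for the part of a Laurent series in $x$ with nonnegative
exponents.

\begin{lemma}\label{lem:loop}
The series $W:=\nabla F$ is the only element of $\Q[[x,\hbar,\bp]]$ satisfying
\begin{equation}\label{eq:loop}
1+[PW]_++xW^2+\hbar^2x\nabla W=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega_N=\Omega_{N-1}+\hbar\J_N\Omega_N$. Compare the coefficients of
a permutation $\sigma$ of cycle type $(k,\nu)$ in which $N$ lies in the cycle
of length $k$. The term $\Omega_{N-1}$ contributes only if $k=1$. In the other
term we have to consider $(i\;N)\sigma$ for all $i<N$. If $i$ lies in the
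cycle of $N$, this cycle is cut in two, and each ordered pair of positive
lengths $a+b=k$ occurs once. Otherwise it is joined with the cycle of $i$.
Thus
\[
w(k,\nu)=\hbar^{-2}\delta_{k,1}w(\nu)+\hbar^2\sum_{a+b=k}w(a,b,\nu)
+\sum_i\nu_i\,w(k+\nu_i,\nu\setminus\nu_i).
\]
Since $w(\nu)=(\prod_iD_{\nu_i})Z|_{\bp=0}$, this means that
\[
D_kZ=\Bigl(\hbar^{-2}\delta_{k,1}+\hbar^2\sum_{a+b=k}D_aD_b
+\sum_{j\geq 1}p_jD_{k+j}\Bigr)Z .
\]
Substitute $Z=\exp(F/\hbar^2)$, multiply by $\hbar^2x^{k-1}/Z$, and sum over
$k\geq 1$. The result is
\[
W=1+xW^2+\hbar^2x\nabla W+\sum_{j\geq 1}p_j[x^{-j}W]_+,
\]
which is~\eqref{eq:loop}. Now put $\deg x=\deg\hbar=1$ and $\deg p_j=j+1$.
Each of the last three terms raises the degree by one, so the equation
determines $W$ degree by degree.
\end{proof}

\begin{remark}
This is the equation of~\cite{GGN1}. The recursion for $w$ is also known as
the orthogonality relation for the Weingarten function~\cite{CM}.
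\end{remark}

\section{The ELSV-type formula}\label{sec:ELSV}

In this section we prove the main result by checking that the intersection
numbers solve the loop equation.

\begin{theorem}\label{thm:main}
Formula~\eqref{eq:ELSV} holds for all $g\geq 0$ and $n\geq 1$ with
$2g-2+n>0$, and for all positive integers $\mu_1,\dots,\mu_n$.
\end{theorem}

From now on
\[
z:=\sqrt{1-4x}=1-2x-\cdots,\qquad \zeta:=\sqrt{1-4\xi}=1-2\xi-\cdots .
\]
We work with power series in $\hbar$ and $\bp$. Every statement about their
dependence on $x$ (rationality, poles, limits, expansions) refers to each
coefficient separately. These coefficients lie in $\Q(z)$, so they can be
expanded both in $x$ at $x=0$ and in $z$ at $x=1/4$.

\subsection{Change of variables}
By the binomial theorem, for $d,k\geq 0$,
\[
c_d(k):=(2d-1)!!\,[\xi^k]\,\zeta^{-2d-1}
=\binom{2k}{k}\frac{(2k+2d-1)!!}{(2k-1)!!}.
\]
Define $G:=\cF(\bt(\bp))$, where
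\begin{equation}\label{eq:times}
t_d(\bp):=t^*_d+\sum_{k\geq 1}c_d(k)p_k
=\delta_{d,0}+\delta_{d,1}+\sum_{k\geq 0}c_d(k)p_k .
\end{equation}
By Lemma~\ref{lem:kappa}, the right hand side of~\eqref{eq:ELSV} equals
\begin{equation}\label{eq:RHS}
[\hbar^{2g}]\,\frac{\p^nG}{\p p_{\mu_1}\cdots\p p_{\mu_n}}\Big|_{\bp=0}.
\end{equation}
Since $\nabla t_d(\bp)=(2d-1)!!\,\frac{d}{dx}z^{-2d-1}=2(2d+1)!!\,z^{-2d-3}$,
the chain rule gives
\begin{equation}\label{eq:chain}
\nabla G=(\Delta\cF)(\bt(\bp)),\qquad \nabla^2G=(\Delta^2\cF)(\bt(\bp)).
\end{equation}
By~\eqref{eq:finite}, only finitely many of the derivatives $\p_d\cF$ and
$\p_a\p_b\cF$ contribute to any given monomial in $\hbar$ and $\bp$. Hence
\begin{equation}\label{eq:poly}
z\nabla G\in z^{-2}\,\Q[z^{-2}][[\hbar,\bp]],\qquad
\nabla^2G\in z^{-6}\,\Q[z^{-2}][[\hbar,\bp]].
\end{equation}

\subsection{The unstable terms}
The following series $V$ will account for the cases $(g,n)=(0,1)$ and $(0,2)$.
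Let
\[
R:=\sum_{k\geq 0}p_k\,[\xi^k]\frac{\zeta}{x-\xi},\qquad
V:=\frac{4+R}{2z}-\frac{P}{2x}.
\]
The coefficients of $R$ are polynomials in $1/x$ without constant term.

\begin{lemma}\label{lem:unstable}
The Taylor expansion of $4+R$ at $x=1/4$ is
\begin{equation}\label{eq:Taylor}
4+R=4\sum_{d\geq 0}\frac{t_d(\bp)-\delta_{d,1}}{(2d-1)!!}\,z^{2d}.
\end{equation}
Moreover, $V$ is a power series in $x$, and $\nabla V=z^{-4}$.
\end{lemma}

\begin{proof}
We have $4(x-\xi)=\zeta^2-z^2$. Therefore
$\zeta/(x-\xi)=4\sum_{d\geq 0}z^{2d}\zeta^{-2d-1}$ near $\xi=z=0$,
and~\eqref{eq:Taylor} follows from~\eqref{eq:times}. Next,
$P/x=\sum_{k\geq 0}p_k[\xi^k](x-\xi)^{-1}$, so
\[
V=\frac 2z+\sum_{k\geq 0}p_k\,[\xi^k]\frac{\zeta-z}{2z(x-\xi)}
=\frac 2z+\sum_{k\geq 0}p_k\,[\xi^k]\frac{2}{z(z+\zeta)} .
\]
This is a power series in $x$, and
\[
\nabla V=\frac{\p}{\p\xi}\,\frac{2}{z(z+\zeta)}\Big|_{\xi=x}
=\frac{4}{z\zeta(z+\zeta)^2}\Big|_{\zeta=z}=z^{-4}.\qedhere
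\]
\end{proof}

\subsection{Solution of the loop equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tW:=V+\nabla G\in\Q[[x,\hbar,\bp]]$, and define
\begin{align*}
Y&:=\tW+\frac{P}{2x}=\frac{4+R}{2z}+\nabla G,\\
Q&:=Y^2+\hbar^2\nabla\tW=Y^2+\hbar^2\bigl(z^{-4}+\nabla^2G\bigr).
\end{align*}
By~\eqref{eq:poly}, both $zY=2+R/2+z\nabla G$ and $\nabla\tW$ are rational
functions of $x$ with poles at most at $0$ and $1/4$. Since
$Y^2=(zY)^2/(1-4x)$, the same is true of $Q$. We examine $Q$ at three points.

\emph{At $x=\infty$.} By~\eqref{eq:poly}, $zY\to 2$ and
$\nabla\tW=O(x^{-2})$. Hence $xQ\to -1$.

\emph{At $x=1/4$.} By~\eqref{eq:chain} and~\eqref{eq:Taylor}, the expansions
of $Y$ and $Q$ in $z$ are $\cY$ and $\cQ$ evaluated at $\bt=\bt(\bp)$. So $Q$
has no pole there, by~\eqref{eq:regular}.

\emph{At $x=0$.} We have shown that $1+xQ$ is a rational function that
vanishes at infinity and has no pole except at $0$. It is therefore a
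polynomial in $1/x$ without constant term. As $P^2/4x$ contains only negative
powers of $x$, we get
\begin{align*}
0=[1+xQ]_+&=\Bigl[1+x\tW^2+P\tW+\frac{P^2}{4x}+\hbar^2x\nabla\tW\Bigr]_+\\
&=1+[P\tW]_++x\tW^2+\hbar^2x\nabla\tW .
\end{align*}

Thus $\tW$ solves~\eqref{eq:loop}, and Lemma~\ref{lem:loop} gives
\begin{equation}\label{eq:final}
\nabla F=V+\nabla G .
\end{equation}
Apply $\p^{n-1}/\p p_{\mu_2}\cdots\p p_{\mu_n}$, set $\bp=0$, and take the
coefficient of $\hbar^{2g}x^{\mu_1-1}$. The series $V$ is independent of
$\hbar$ and at most linear in $\bp$, so it does not contribute when
$2g-2+n>0$. The left hand side gives $\mu_1h^{\le}_{g,\mu}$, and the right
hand side gives $\mu_1$ times~\eqref{eq:RHS}. This is~\eqref{eq:ELSV}.
\end{proof}

\begin{remark}
The integral in~\eqref{eq:ELSV} is a polynomial in $\mu$, so the
quasi-polynomiality of~\cite{GGN2} is now a corollary. Its terms of top degree
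contain all intersection numbers of $\psi$-classes. Any proof
of~\eqref{eq:ELSV} therefore has to determine these numbers, and here the
Witten--Kontsevich theorem does so.
\end{remark}

\begin{remark}
Equation~\eqref{eq:times} explains the class $\exp(\sum_lK_l\kappa_l)$. The
double factorials in~\eqref{eq:K} are the values at $k=0$ of the weights
$c_d(k)$ attached to the marked points, and they enter through the constant
$p_0=-1$.
\end{remark}

\begin{example}
We have $K_1=-3$. The integral in~\eqref{eq:ELSV} equals
$\frac{1}{24}(2\mu_1+1-3)=\frac{1}{12}(\mu_1-1)$ for $(g,n)=(1,1)$, and
$\sum_i(2\mu_i+1)-3=2N+1$ for $(g,n)=(0,4)$. Both values agree with the table
in~\cite[Section 2.3]{DDM}.
\end{example}

\end{document}
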